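# Exchange families are large: a proof by counting pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frankl, Pach and Pálvölgyi proved that a set system on $n$ points with a certain exchange property has at least $2^{(1.42+o(1))\sqrt n}$ members, and they determined its minimum rank. We give a short, self-contained proof of their theorem. The size bound comes from one count of pairs of members, and it improves to $2^{1.66\sqrt n-3}$ for every $n$. We also give short proofs of the other two theorems of their paper, halving the constants in one of them.

## 1. Known results and what is new

We write $A+x$ for $A\cup\{x\}$, $A-x$ for $A\setminus\{x\}$, and $\log$ for $\log_2$. The integer nearest to $y$ is $\lfloor y\rceil$. The *rank* $\operatorname{rk}\mathcal F$ of a family is the size of its largest member.

An **exchange family** on a finite set $V$ is a family $\mathcal F\subseteq 2^V$ that contains $\emptyset$ and all singletons and satisfies:

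> **(E)** If $A,B\in\mathcal F$ are disjoint and nonempty, then $A+x\in\mathcal F$ for some $x\in B$, or $B+x\in\mathcal F$ for some $x\in A$.

Adiprasito, Avvakumov and Karasev [1] used a special class of these families to triangulate real projective space with subexponentially many vertices. The main theorem of Frankl, Pach and Pálvölgyi [2, Theorem 1] states that every exchange family on $n$ points satisfies
$$|\mathcal F|\ge e^{(2e^{-1/\sqrt2}+o(1))\sqrt n}\ge 2^{(1.42+o(1))\sqrt n}
\qquad\text{and}\qquad \operatorname{rk}\mathcal F\ge\lfloor\sqrt{2n}\rceil,$$
and that the rank bound is best possible. I know of no better size bound or simpler proof in the literature.

Frick, Hosseini, Myzelev, Narnapatti and Vasileuski [3] recently constructed exchange families of size $2^{O(\sqrt n)}$, so the exponent has the right order. They also used Morse theory to show that every triangulation of $\mathbb{RP}^d$ has at least $\frac12e^{\sqrt d/2}$ vertices.

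We prove the following.

**Theorem 1.** *Let $\mathcal F$ be an exchange family on $n\ge1$ points. Then*

*(i) $|\mathcal F|\ge e^{2\sqrt{n/3}-2}\ge 2^{1.66\sqrt n-3}$;*

*(ii) $\operatorname{rk}\mathcal F\ge\lfloor\sqrt{2n}\rceil$, and for every $n$ some exchange family attains equality.*

Since $2/\sqrt3=1.154\ldots$ exceeds $2e^{-1/\sqrt2}=0.986\ldots$, this contains [2, Theorem 1]. As in [2], the family need not be downward closed.

**What is new.** The main contribution is the proof of (i). The proof in [2] has three steps:

1. It proves the rank bound by induction.
2. It deduces a bound on the independence number of the hypergraph of $k$-element members, and applies the hypergraph Turán bound of Katona, Nemetz and Simonovits [4].
3. It chooses $k$ and estimates a ratio of binomial coefficients asymptotically.

Our proof uses none of these steps. We count pairs of members to find a point that lies in many members, and we delete that point.

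For (ii), we replace the induction of [2] by a greedy argument based on the same observation. The extremal example is theirs. The whole proof of Theorem 1 is in Section 2. Sections 3 and 4 cover the remaining results of [2]. No proof below relies on a cited result.

## 2. Proof of Theorem 1

To *delete* a set of points means to remove them from the ground set and to discard every member containing one of them. What remains is an exchange family on the remaining points, because the member provided by (E) lies inside $A\cup B$.

**Proof of (i).** Let $N$ be the number of nonempty members, and let $d$ be the largest number of members containing a single point. Every ordered pair of nonempty members has one of the forms
$$(C,\,D),\qquad (C-x,\,D),\qquad (C,\,D-x),$$
where $C$ and $D$ are members that both contain the point $x$. Indeed, an intersecting pair has the first form, and (E) says exactly that a disjoint pair has the second or third. There are $n$ choices for $x$, and then at most $d$ choices for each of $C$ and $D$. Hence
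$$N^2\le 3nd^2 .$$

So deleting a most popular point leaves $N-d\le N(1-1/\sqrt{3n})\le Ne^{-1/\sqrt{3n}}$ nonempty members. Repeat this until one point, and therefore one nonempty member, is left. We obtain
$$\ln N\ \ge\ \sum_{j=2}^n\frac1{\sqrt{3j}}\ \ge\ \int_2^{n+1}\frac{dt}{\sqrt{3t}}\ >\ 2\sqrt{n/3}-2. \qquad\square$$

The pair count adapts the standard argument that an intersecting family on $n$ points has a point in at least a $1/\sqrt n$ fraction of its members. See Naor and Wool [5] for that bound.

**Proof of (ii).** By (E), two largest members cannot be disjoint. So deleting the points of a largest member lowers the rank. Since singletons are members, we can repeat this until no points are left. With $r=\operatorname{rk}\mathcal F$, this gives
$$n\le r+(r-1)+\dots+1=\binom{r+1}2. \tag{1}$$
For positive integers $n$ and $r$, inequality (1) is equivalent to $2n<(r+\frac12)^2$, that is, to $r\ge\lfloor\sqrt{2n}\rceil$.

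For equality, put $r=\lfloor\sqrt{2n}\rceil$. Then (1) holds, so we can split the $n$ points into rows $X_1,\dots,X_r$ with $|X_i|\le i$. Take as members $\emptyset$ and all sets that have at most one point in each row after the first row they meet. All singletons are members, and a member with first row $X_i$ has at most $i+(r-i)=r$ points.

To check (E), let $A$ and $B$ have first rows $X_i$ and $X_j$, where $i\le j$. If $A$ meets $X_j$, add a point of $A\cap X_j$ to $B$. Otherwise add a point of $B\cap X_j$ to $A$. $\square$

## 3. Two complements

This section records, for completeness, two statements that accompany Theorem 1 in [2].

**A weaker hypothesis.** A remark in [2] notes that their bounds survive if (E) is replaced by the following condition: the union of any two disjoint nonempty members of equal size $k$ contains a member of size $k+1$.

Our proof of (ii) applies verbatim under this condition. The pair count does not, but the averaging behind [2] can be done directly. For $n\ge8$, take $m=\lfloor n/8\rfloor$ disjoint blocks of eight points, and choose one point from each, uniformly and independently. By (ii), the chosen set always contains a member of size at least $k=\lfloor\sqrt{2m}\rceil$. It contains any fixed such member with probability at most $8^{-k}$. Hence
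$$|\mathcal F|\ge 8^k=2^{1.5\sqrt n-O(1)},$$
which implies the bound in that remark.

**The function $f(n)$.** Let $f(n)$ be the least size of a downward closed family on $n$ points that contains all singletons and satisfies the following condition from [1]. For any two disjoint nonempty members $A,B$, possibly after interchanging their names, there are $a\in A$ and $b\in B$ such that $B+a$ and $A-a+b$ are members. This condition implies (E), so Theorem 1 gives the lower bound in
$$2^{1.66\sqrt n-3}\le f(n)\le 2^{(1+o(1))\sqrt{2n\log n}}.$$

The upper bound is the construction of [1] with the parameters of [2], and we have not changed it. Split the points into $t=\lceil n/s\rceil$ blocks of size at most $s=\lceil\sqrt{(n\log n)/2}\,\rceil$. Take all sets that have two or more points in at most one block. There are at most $t2^s(s+1)^t=2^{(1+o(1))\sqrt{2n\log n}}$ of them.

To check the condition, let $X$ and $Y$ be blocks containing the most points of $A$ and of $B$, respectively. If $A$ meets $Y$, take $a\in A\cap Y$ and $b\in B\cap Y$. The case where $B$ meets $X$ is symmetric. Otherwise take $a\in A\cap X$ and $b\in B\cap Y$.

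## 4. When the smaller set can always be extended

Theorems 2 and 3 of [2] concern a stronger exchange property. Both have short proofs as well.

The first is stated in [2] with the constant $1/2$, although the proof there also yields $1/\sqrt2$. We replace its labelled tree by a double count.

**Theorem 2.** *Let $\mathcal F$ be an exchange family on $n$ points. Suppose that for all disjoint members $A,B$ with $|A|<|B|$ there is $b\in B$ with $A+b\in\mathcal F$. Then*
$$|\mathcal F|\ge 2^{(1/\sqrt2+o(1))\sqrt n\log n}.$$

**Proof.** Let $n$ be large, and let $t$ be the largest integer with $\binom{t+1}2\le n-n/\log n$. Thus $t=(1+o(1))\sqrt{2n}$.

Let $A$ be a member of size $k<t$, and let $Y$ be the set of points $y\notin A$ with $A+y\notin\mathcal F$. By hypothesis, $Y$ contains no member with more than $k$ points. So $|Y|\le\binom{k+1}2$ by (1). Therefore the number of members of size $k+1$ containing $A$ is at least
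$$n-k-\binom{k+1}2\ \ge\ n-\binom{t+1}2\ \ge\ \frac n{\log n}.$$

Let $N_k$ be the number of members of size $k$. Counting inclusions gives $(k+1)N_{k+1}\ge N_k\,n/\log n$ for $k<t$. Since $N_0=1$,
$$N_t\ge\Big(\frac n{t\log n}\Big)^t=2^{(1/\sqrt2+o(1))\sqrt n\log n}.\qquad\square$$

The next result is [2, Theorem 3] with $2+o(1)$ improved to $1+o(1)$ in both bounds. The construction is a slight variant of theirs, and the improvement comes from the choice of block size. The new part is the verification, in which three inequalities replace their analysis of maximal counterexamples (Claims 4.1–4.4).

**Theorem 3.** *There is a downward closed family $\mathcal F$ on $n$ points, containing all singletons, with*
$$\operatorname{rk}\mathcal F\le(1+o(1))\frac n{\log n},\qquad |\mathcal F|\le 2^{(1+o(1))\,n\log\log n/\log n},$$
*and with the following property. For all disjoint members $A,B$ with $|A|\le|B|$ and $B\neq\emptyset$, there is $b\in B$ with $A+b\in\mathcal F$.*

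**Proof.** Let $n$ be large and put $k=\lfloor\log n-2\log\log n\rfloor$. Split the points into $\lceil n/k\rceil$ blocks of size at most $k$. For $i\ge1$, let $s_i(A)$ be the number of blocks containing at least $i$ points of $A$. Then $|A|=\sum_{i\ge1}s_i(A)$, and $s_i(A)=0$ for $i>k$. Define
$$\mathcal F=\{A:\ s_i(A)\le 2^{k-i}\ \text{ for }2\le i\le k\}.$$

This family is downward closed and contains all singletons. Its rank is at most
$$R=\lceil n/k\rceil+2^{k-1}=(1+o(1))\,n/\log n.$$
Hence $|\mathcal F|\le\sum_{i\le R}\binom ni\le(en/R)^R$, which gives the size bound.

Let $A,B$ be disjoint members such that $B\ne\emptyset$ and no point of $B$ can be added to $A$. We must show that $|B|<|A|$.

Call an index $i$ *active* if some block meeting $B$ contains exactly $i-1$ points of $A$. Adding to $A$ a point of $B$ from that block raises $s_i(A)$ by one and changes no other $s_j(A)$. Since the result is not a member, every active $i$ satisfies
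$$2\le i\le k\qquad\text{and}\qquad s_i(A)=2^{k-i}.$$
Active indices exist because $B\neq\emptyset$. Let $u,u+1,\dots,v$ be the first maximal run of consecutive active indices.

Neither $1$ nor $v+1$ is active. So every block meeting $B$ meets $A$, but not in exactly $v$ points. Hence
$$s_1(B)\le s_1(A)-\big(s_v(A)-s_{v+1}(A)\big). \tag{2}$$

Next,
$$s_i(B)\le s_i(A)\qquad\text{for }2\le i\le v. \tag{3}$$
For $i<u$ this holds because every block meeting $B$ contains at least $u-1$ points of $A$. For $u\le i\le v$ it holds because $s_i(A)=2^{k-i}$ is the largest allowed value.

Finally,
$$\sum_{i>v}s_i(B)\le\sum_{i=v+1}^k2^{k-i}<2^{k-v}=s_v(A). \tag{4}$$

Adding (2), (3) and (4) gives $|B|<s_1(A)+\dots+s_{v+1}(A)\le|A|$. $\square$
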